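# A Short Proof of the Variational Principle for the Eigenvalue Density of Random Matrices

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Kiessling and Spohn asserted that a confined gas with lower semicontinuous pair interaction, scaled as in random matrix theory, concentrates on the ground states of its continuum energy. As Berman observed, this is false without a further hypothesis. We derive the corrected theorem from a single inequality, proved in one line, which compares the mean energy of the gas with that of independent particles. The only added hypothesis is that absolutely continuous measures come arbitrarily close to the ground state energy, and we verify it for the matrix ensembles. Under the original hypotheses alone, we show that the limiting states have no more energy than any absolutely continuous measure.

## I. INTRODUCTION

In many ensembles of $N\times N$ random matrices the eigenvalues have a joint density proportional to

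$$
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_k e^{-\beta NV(\lambda_k)} . \tag{1.1}
$$

Wigner [15] read (1.1) as a gas of charges and argued that its limiting density is the electrostatic equilibrium in the field $V$. Boutet de Monvel, Pastur and Shcherbina [5] and Johansson [11] proved this on the real line, and Ben Arous and Guionnet [1] found the large deviations. Kiessling and Spohn [12] stated the principle for all confining, integrable, lower semicontinuous pair interactions in any dimension.

In that generality the statement is false, so the theorem cannot be proved exactly as printed. Berman [3] gave Coulomb gas counterexamples and traced the error to inequality (3.12) in the proof of Lemma 4 of [12]. Section II contains an elementary counterexample. The correct general versions [2,6,7,8] assume that measures of finite energy can be approximated, weakly and in energy, by absolutely continuous ones. We obtain the full conclusion of [12] from the weaker assumption that the two infima of the energy agree. A short supplement, which assumes nothing beyond [12], gives that conclusion in every case in which Lemma 4 of [12] is true.

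The simplest earlier proofs we know in this generality are those of Berman [2] (for compact spaces), Dupuis, Laschos and Ramanan [7], and García-Zelada [8]. Like [12], they start from the Gibbs variational principle and match upper and lower bounds for the free energy. They pass to the limit in the law of the empirical measure. This requires compactness in a space of measures on measures, and a lower bound for the energy in terms of the empirical measure, obtained in [8] by truncating the interaction. In return they get a large deviation principle, which we do not.

For logarithmic gases there are two more direct routes. One is Johansson's analysis of the configurations of nearly minimal energy [11,9]. The other is Rougerie's argument [14], which uses a regularized logarithm and a quantitative de Finetti theorem.

We here dispense with these steps. If $K$ is the energy, the canonical mean of $e^{K}$ and the a-priori mean of $e^{-K}$ are reciprocal, because the partition function cancels. Jensen's inequality turns this into a bound on the pair marginal at each finite $N$, and that one bound yields tightness and identifies the limit. The proof uses no entropy, no variational formula, no free energy asymptotics, no empirical measures and no regularization of the interaction. The existence of a ground state comes out as a by-product.

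The ingredients have precedents. Jensen's inequality with a product trial state is the usual lower bound on the partition function [11,9]. Our Lemma 1 could also be deduced from the Gibbs principle and the sign of the entropy, and its case $\sigma=\mu_0$ is (3.17) of [12], obtained there by a concavity argument. The use of de Finetti's theorem is due to Messer and Spohn [13] and follows [12]. The truncation of densities appears in [8, Sect. 2]. Under continuity assumptions, a bound like part (c) of our theorem can be extracted from [6, Thm. 1.1]. Our contribution is the reduction of the whole proof to Lemma 1, its direct derivation, and the moment argument for part (c).

## II. MAIN RESULT

Let $\Lambda\subset\mathbb R^d$ be closed, with uniform measure $dx$. Connectedness, assumed in [12], is not needed. We write $P(\Lambda)$ for the probability measures on $\Lambda$, $P^s(\Lambda^{\mathbb N})$ for the permutation symmetric ones on $\Lambda^{\mathbb N}$, and $\mu_n$ for the marginal of $\mu$ on the first $n$ coordinates. Convergence of measures is weak convergence.

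We use three textbook facts.

* *Prokhorov's theorem* [4]. A tight sequence of probability measures on a Polish space has a convergent subsequence.
* *The portmanteau theorem* [4]. If probability measures $m_j$ converge to $m$ and $g\ge0$ is lower semicontinuous, then $m(g)\le\liminf m_j(g)$.
* *De Finetti's theorem* [10]. To each $\mu\in P^s(\Lambda^{\mathbb N})$ belongs a unique probability measure $\nu(d\varrho|\mu)$ on $P(\Lambda)$ with

$$
\mu_n=\int\nu(d\varrho|\mu)\,\varrho^{\otimes n}\qquad\text{for all }n. \tag{2.1}
$$

For $N\ge2$, let $\mu^{(N)}$ be the probability measure on $\Lambda^N$ with density proportional to $e^{-H^{(N)}}$, where

$$
H^{(N)}=\sum_{i<j}w(x_i,x_j)+\sum_i\bigl(u(x_i)+Nv(x_i)\bigr). \tag{2.2}
$$

Put $U=u+v$ and $W(x,y)=w(x,y)+v(x)+v(y)$, with values in $(-\infty,\infty]$. The hypotheses of [12] are as follows.

**(C1)** *Symmetry:* $w(x,y)=w(y,x)$.

**(C2)** *Integrability:* $e^{-U}dx$ can be normalized to a probability measure $\mu_0$.

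**(C3)** *Lower semicontinuity:* $W$ is lower semicontinuous on $\Lambda^2$.

**(C4)** *Integrability:* $W\in L^1(\mu_0^{\otimes2})$.

**(C5)** *Confinement:* if $\Lambda$ is unbounded, $\inf_yW(x,y)\to\infty$ as $|x|\to\infty$.

With $K=\sum_{i<j}W(x_i,x_j)$ we have $H^{(N)}=K+\sum_iU(x_i)$, so that

$$
\mu^{(N)}=Z_N^{-1}e^{-K}\mu_0^{\otimes N},\qquad Z_N=\mu_0^{\otimes N}(e^{-K}). \tag{2.3}
$$

We extend $\mu^{(N)}$ to $\Lambda^{\mathbb N}$ by independent coordinates of law $\mu_0$. Convergence on $\Lambda^{\mathbb N}$ amounts to convergence of each marginal, so the choice of extension is immaterial. Finally, set

$$
\mathcal E(\varrho)=\tfrac12\varrho^{\otimes2}(W),\qquad
E_0=\inf_{\varrho}\mathcal E(\varrho),\qquad
E_{ac}=\inf_{\varrho\ll\mu_0}\mathcal E(\varrho), \tag{2.4}
$$

where $\varrho$ ranges over $P(\Lambda)$. The additional condition is

**(C6)** *No energy gap:* $E_{ac}=E_0$.

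**THEOREM:** *Assume (C1)–(C5).*

*(a) Every subsequence of $\mu^{(N)}$ has a further subsequence converging to some $\mu\in P^s(\Lambda^{\mathbb N})$.*

*(b) If (C6) holds, then for each limit point $\mu$ the measure $\nu(d\varrho|\mu)$ is concentrated on the minimizers of $\mathcal E$ over $P(\Lambda)$.*

*(c) With or without (C6), for each limit point $\mu$ and $\nu(\cdot|\mu)$-almost every $\varrho$,*

$$
\mathcal E(\varrho)\ \le\ E_*:=\limsup_{N\to\infty}\bigl(-N^{-2}\ln Z_N\bigr)\ \le\ E_{ac}. \tag{2.5}
$$

*In particular, the conclusion of (b) holds whenever $E_*\le E_0$.*

The theorem of [12] consists of (a) and of (b) with (C6) omitted. The inequality $E_*\le E_0$ is Lemma 4 of [12].

*Counterexample to (b) without (C6).* Take $\Lambda=[-1,1]$ and $u=v=0$, and let $w$ be the indicator function of the open set $\{xy>0\}$. Conditions (C1)–(C5) hold, and

$$
\mathcal E(\varrho)=\tfrac12\varrho\bigl([-1,0)\bigr)^2+\tfrac12\varrho\bigl((0,1]\bigr)^2 .
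$$

The only minimizer is $\delta_0$, so the statement in [12] would force $\mu_1=\delta_0$. But the density of $\mu^{(N)}$ depends only on the signs of the $x_i$ and is unchanged when all signs are reversed. Hence $\mu_1^{(N)}=\frac12dx$ for all $N$, and $\mu_1=\frac12dx$.

Here $E_0=0$ and $E_{ac}=\frac14$. By (2.1), almost every $\varrho$ gives no mass to the origin and so has energy at least $\frac14$. Thus equality holds throughout (2.5).

When the ground state is unique, we obtain a law of large numbers.

**COROLLARY:** *Assume (C1)–(C5), and either (C6) or $E_*\le E_0$. If $\mathcal E$ has only one minimizer $\varrho_0$, then $\mu_n^{(N)}\to\varrho_0^{\otimes n}$ for every $n$, and $N^{-1}\sum_if(x_i)\to\varrho_0(f)$ in probability for every bounded continuous $f$.*

## III. PROOF OF THE THEOREM

The sets $\{W\le t\}$ are closed by (C3) and bounded by (C1) and (C5), hence compact. In particular $W$ is bounded below. Adding a constant to $w$ leaves $\mu^{(N)}$ unchanged and shifts $\mathcal E$, $E_0$, $E_{ac}$ and $E_*$ equally, so we assume $W>0$. By (C4), $K$ is finite $\mu_0^{\otimes N}$-almost everywhere and $0<Z_N\le1$.

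**LEMMA 1:** *If $\sigma\in P(\Lambda)$ and $\sigma\le C\mu_0$ for a constant $C$, then*

$$
\tfrac12\mu_2^{(N)}(W)\le\mathcal E(\sigma)+\frac{\ln C}{N-1}. \tag{3.1}
$$

*The infimum of $\mathcal E(\sigma)$ over all such $\sigma$ is $E_{ac}$.*

**Proof of Lemma 1:** By Jensen's inequality and (2.3),

$$
e^{\mu^{(N)}(K)}\,e^{-\sigma^{\otimes N}(K)}\ \le\ \mu^{(N)}(e^{K})\;\sigma^{\otimes N}(e^{-K})\ \le\ Z_N^{-1}\cdot C^NZ_N\ =\ C^N. \tag{3.2}
$$

By symmetry, $\mu^{(N)}(K)=\frac12N(N-1)\mu_2^{(N)}(W)$ and $\sigma^{\otimes N}(K)=N(N-1)\mathcal E(\sigma)$, and the latter is finite by (C4). Taking logarithms gives (3.1).

If $\varrho=f\mu_0\in P(\Lambda)$, put $a_n=\mu_0(\min(f,n))$ and $\sigma_n=a_n^{-1}\min(f,n)\,\mu_0$. Then $\sigma_n$ has bounded density, $\mathcal E(\sigma_n)\le a_n^{-2}\mathcal E(\varrho)$, and $a_n\to1$. This proves the last claim. $\square$

**Proof of the Theorem, parts (a) and (b).**

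(a) Lemma 1 with $\sigma=\mu_0$ and $C=1$, together with Markov's inequality, gives

$$
\mu_2^{(N)}\{W>t\}\le 2\mathcal E(\mu_0)/t .
$$

Since $\{W\le t\}$ is compact, the pair marginals are tight, and hence so are the laws of the single coordinates. On a countable product this implies tightness of $\mu^{(N)}$, so Prokhorov's theorem applies. Each limit is symmetric because $\mu_n^{(N)}$ is symmetric for $N\ge n$.

(b) Let $\mu^{(N')}\to\mu$. By (2.1), the portmanteau theorem and Lemma 1,

$$
\int\nu(d\varrho|\mu)\,\mathcal E(\varrho)=\tfrac12\mu_2(W)\le\liminf_{N'\to\infty}\tfrac12\mu_2^{(N')}(W)\le E_{ac}=E_0 . \tag{3.3}
$$

As $\mathcal E\ge E_0$ everywhere, $\mathcal E=E_0$ almost surely. $\square$

This completes the proof of the corrected theorem of [12]. For the supplement (c) we repeat the argument with higher moments in place of the mean.

**Proof of part (c).** For $\sigma\le C\mu_0$, the estimate of the second factor in (3.2) reads $e^{-N(N-1)\mathcal E(\sigma)}\le C^NZ_N$. Thus $E_*\le\mathcal E(\sigma)$, and $E_*\le E_{ac}$ by Lemma 1.

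Fix an integer $p\ge1$ and let

$$
W_p(x_1,\dots,x_{2p})=\prod_{l=1}^p\tfrac12W(x_{2l-1},x_{2l}).
$$

This function is positive and lower semicontinuous, and $\varrho^{\otimes2p}(W_p)=\mathcal E(\varrho)^p$. Expand $K^p=\bigl(\sum_{i\ne j}\frac12W(x_i,x_j)\bigr)^p$ and keep only the terms with $2p$ distinct indices. For $N\ge2p$ this gives the first inequality in

$$
N(N-1)\cdots(N-2p+1)\,\mu_{2p}^{(N)}(W_p)\ \le\ \mu^{(N)}\bigl((p+K)^p\bigr)\ \le\ (p-\ln Z_N)^p . \tag{3.4}
$$

The second is Jensen's inequality for the variable $e^K$, whose mean is $Z_N^{-1}$, and the function $t\mapsto(p+\ln t)^p$, which is concave on $[1,\infty)$.

Divide (3.4) by $N^{2p}$ and pass to the limit as in (3.3). We get $\int\nu(d\varrho|\mu)\,\mathcal E(\varrho)^p\le E_*^p$. For $t>E_*$, the set $\{\mathcal E>t\}$ therefore has measure at most $(E_*/t)^p$ for every $p$, so it is a null set. $\square$

**Proof of the Corollary.** By the Theorem, $\varrho_0^{\otimes\mathbb N}$ is the only limit point, so by (a) the whole sequence converges to it. With $g=f-\varrho_0(f)$, the mean square of $N^{-1}\sum_ig(x_i)$ equals

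$$
N^{-1}\mu_1^{(N)}(g^2)+(1-N^{-1})\,\mu_2^{(N)}(g\otimes g),
$$

which tends to $\varrho_0(g)^2=0$. $\square$

## IV. APPLICATIONS

We now check that (C6) holds for the ensembles to which the theorem is applied in [12]. Smearing charges over small balls is the classical device for this purpose, cf. [11,9]. The following version treats all the cases together.

Let $B(x,r)=\{y\in\Lambda:|y-x|<r\}$, and let $|B(x,r)|$ be its $dx$-measure. Suppose that for some $c,k>0$,

$$
c^{-1}r^k\le|B(x,r)|\le c\,r^k\qquad(x\in\Lambda,\ 0<r\le1). \tag{4.1}
$$

This holds for the line, the circle, the plane, the closed disk and the sphere.

**Proposition:** *Assume (C1)–(C5) and (4.1), and let $U$ be finite $dx$-almost everywhere. Suppose that*

$$
W(x,y)=-\beta\ln|x-y|-\beta'\ln|x-y^*|+h(x,y), \tag{4.2}
$$

*where $\beta,\beta'\ge0$, the function $h$ is real and continuous, and $y\mapsto y^*$ is an isometric involution of $\Lambda$. (A term with coefficient zero is omitted.) Then (C6) holds.*

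**Proof:** Again take $W>0$. We must show that $E_{ac}\le\mathcal E(\varrho)$ whenever $\mathcal E(\varrho)<\infty$. Conditioning $\varrho$ on a ball of mass $a$ multiplies its energy by at most $a^{-2}$, so we may assume that $\varrho$ has compact support $S$.

For $0<r\le1$, let $m_{x,r}$ be the normalized restriction of $dx$ to $B(x,r)$, and put $\varrho_r=\int\varrho(dx)\,m_{x,r}$. Then $\varrho_r\ll\mu_0$, and

$$
\mathcal E(\varrho_r)=\tfrac12\varrho^{\otimes2}(\overline W_r),\qquad \overline W_r(x,y)=(m_{x,r}\otimes m_{y,r})(W).
$$

For $z\in\Lambda$ and $x'\in B(x,r)$ we have $|x-z|\le2\max(|x'-z|,r)$, and therefore

$$
-\ln|x'-z|\le-\ln|x-z|+\ln2+\ln^+\frac r{|x'-z|}.
$$

By (4.1), the mean of the last term under $m_{x,r}$ is

$$
\int_0^\infty m_{x,r}\bigl(B(z,re^{-t})\bigr)\,dt\le\int_0^\infty c^2e^{-kt}\,dt=c^2/k .
$$

So averaging over $B(x,r)$ raises $-\ln|x-z|$ by at most $\ln2+c^2/k$.

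Apply this in each variable to both logarithms in (4.2), using $|x-y^*|=|x^*-y|$. Since $h$ is bounded on bounded sets, we obtain $0\le\overline W_r\le W+A$ on $S\times S$, with $A$ independent of $r$. Wherever $W$ is finite it is continuous, and there $\overline W_r\to W$ as $r\to0$. Dominated convergence now gives $E_{ac}\le\mathcal E(\varrho_r)\to\mathcal E(\varrho)$. $\square$

In each of the following cases, then, (C1)–(C5) alone imply the conclusion stated in [12].

**IVa.** *Real symmetric, complex Hermitian and self-dual quaternionic matrices.* Here $\Lambda=\mathbb R$, $w=-\beta\ln|x-y|$, $u=0$ and $v=\beta V$ with $V$ continuous. This is (4.2) with $\beta'=0$. The circular ensembles are covered by taking $\Lambda=\mathbb S^1$ and $V=0$.

**IVb.** *General complex matrices.* The data are as in IVa, with $\Lambda=\mathbb C$, $\beta=2$ and $V$ quadratic.

**IVc.** *Complex normal matrices.* The two examples of [12] have $\beta=2$, $\beta'=0$ and $V=0$, with $\Lambda$ the sphere $\mathbb S^2$ or the closed unit disk. On the disk the ground state is the uniform measure on the boundary circle. It is singular, so in [12] this example depended on the faulty step. The Proposition covers it.

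**IVd.** *Real quaternion matrices.* Here $\Lambda=\mathbb C$, $\beta=\beta'=2$, $y^*$ is the complex conjugate of $y$, and $v$ is quadratic. The potential $u(x)=-2\ln|x-x^*|$ is infinite only on the real axis, which is a null set.
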